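\documentclass[12pt]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\eqnobysec
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\su}[1]{\mathfrak{su}(#1)}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cpn{{\C P^{N-1}}}
\def\bp{{\bar{\partial}}}
\def\p{{\partial}}
\def\tr{{\mathrm{tr}}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{On the surfaces associated with arbitrary solutions of $\cpn$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\su{N}$-valued immersion functions of finite-action solutions of the $\cpn$ models are known to satisfy cubic equations, to be linearly dependent and to make constant angles with one another. We determine what becomes of these properties for arbitrary full solutions and arbitrary integration constants. We find the degree of the minimal polynomial in every case. It equals $N$ for each non-isotropic solution, and it is given by an explicit formula for the isotropic ones. The same holds for the wave functions of the linear spectral problem. We prove that an immersion function can satisfy a polynomial equation with constant coefficients only if the solution is isotropic; constancy of its two extreme eigenvalues already suffices. Finally, we classify the linear relations between $N$ consecutive surfaces, and we show that constant lengths of the position vectors, or constant angles in the conformal case with $N\ge3$, single out the known surfaces.
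\end{abstract}
\noindent AMS classification scheme numbers: 53A07, 53C43, 58E20, 37K10

\section{Introduction}

Surfaces immersed in the Lie algebra $\su{N}$ give a geometric picture of the two-dimensional $\cpn$ sigma models \cite{Kono,GSZ,GY,GG1}. For solutions of finite action on the Riemann sphere, Goldstein and Grundland \cite{GG2} found the minimal polynomials of the immersion functions, a linear relation between them and their mutual angles. Later work characterized these surfaces by their characteristic polynomial and their differential \cite{PG}, described their spectra and a variational principle \cite{GGP}, and treated iterated and alternative immersion formulae \cite{GG3,DG}. These algebraic results all concern solutions generated by a holomorphic curve. The models have many other solutions, for instance on tori \cite{BPW,Bu}. In this paper we treat all of them.

Let $\Omega\subset\C$ be a simply connected domain and let $N\ge2$. Let $P(\xi,\bar\xi)$ be a rank-1 Hermitian projector which satisfies the Euler--Lagrange (E-L) equations \cite{MikZ}
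\be\label{EL}
\p[\bp P,P]+\bp[\p P,P]=0
\ee
on $\Omega$. Such a solution is real-analytic. We assume that it is \emph{full}, i.e.\ that its image lies in no proper constant subspace of $\C^N$; otherwise it solves a model with smaller $N$. No condition is put on the action, so the results apply to coordinate discs of any Riemann surface. A property holds \emph{generically} if it holds on an open dense subset of $\Omega$.

We use the standard description of solutions by harmonic sequences \cite{Din,EW,Wo,BW}. The projector $P$ belongs to a sequence of full real-analytic solutions $P_k$, indexed by an interval $\J\subset\mathbb{Z}$, and each member determines the whole sequence. Locally, away from isolated points, $P_k=f_kf_k^\dagger/|f_k|^2$, where
\be\label{seq}
\p f_k=f_{k+1}+(\p\ln|f_k|^2)f_k,\qquad \bp f_k=-\gamma_{k-1}f_{k-1},\qquad f_k^\dagger f_{k+1}=0,
\ee
and $\gamma_k=|f_{k+1}|^2/|f_k|^2$. Terms with an index outside $\J$ are omitted. There are two possibilities.
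\begin{itemize}
\item The solution is \emph{isotropic}: $\J=\{0,\dots,N-1\}$, the vector $f_0$ is holomorphic, and the $P_k$ are mutually orthogonal with sum $\I$. Finite-action solutions on the sphere are of this kind.
\item The solution is \emph{non-isotropic}: $\J=\mathbb{Z}$, and the $\gamma_k$ have only isolated zeros and obey the Toda equations
\be\label{toda}
\p\bp\ln\gamma_k=\gamma_{k+1}-2\gamma_k+\gamma_{k-1}.
\ee
\end{itemize}

The surfaces are given by the generalized Weierstrass formula
\be\label{X}
X_k=i\int\left(-[\p P_k,P_k]\,d\xi+[\bp P_k,P_k]\,d\bar\xi\right)\in\su{N},
\ee
and distances are measured by $(A,B)=-\frac12\tr(AB)$. For isotropic solutions one choice of the integration constants gives \cite{GY}
\be\label{can}
X_k=-i\Big(P_k+2\sum_{j=0}^{k-1}P_j\Big)+ic_k\I,\qquad c_k=\frac{1+2k}{N}.
\ee
We call these surfaces \emph{canonical}. It was shown in \cite{GG2} that they satisfy
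\be\label{known}
\sum_{k=0}^{N-1}(-1)^kX_k=0,\qquad (X_k-ic_k\I)[X_k-i(c_k-1)\I][X_k-i(c_k-2)\I]=0,
\ee
and that all the products $(X_k,X_l)$ are constant.

We extend the result on minimal polynomials to every full solution and every integration constant (Theorem \ref{deg}). We also prove converses of the three properties just quoted (Theorems \ref{lin}, \ref{conv} and \ref{ang}). The main tool is a bilinear identity for the characteristic polynomials of certain matrix potentials. It forces the multiplicity of a constant eigenvalue to be a convex function of $k$, and a bounded convex function on $\mathbb{Z}$ is constant. The same argument applies to the wave functions (Theorem \ref{wave}).

\section{Projectors and soliton surfaces}

The partial sums in \eqref{can} have no meaning for a doubly infinite sequence, so we replace them by potentials. Put
\be
A_k=P_{k+1}\p P_k=\frac{f_{k+1}f_k^\dagger}{|f_k|^2},
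\ee
with $A_k=0$ and $\gamma_k=0$ unless both $k$ and $k+1$ lie in $\J$. These matrices, and $\gamma_k=\tr(A_kA_k^\dagger)$, are real-analytic on $\Omega$. Equations \eqref{seq} give
\be\label{A}
\p P_k=A_k-A_{k-1},\qquad [\p P_k,P_k]=A_k+A_{k-1},\qquad \bp A_k=\gamma_k(P_{k+1}-P_k).
\ee
Since $\bp A_k$ is Hermitian, the form $A_kd\xi+A_k^\dagger d\bar\xi$ is closed. Hence there are Hermitian matrix functions $Z_k$, unique up to a common additive constant, with
\be\label{Z}
\p Z_k=A_{k-1},\qquad \bp Z_k=A_{k-1}^\dagger,\qquad Z_{k+1}=Z_k+P_k .
\ee
Their traces $\tr Z_k=\tr Z_0+k$ are constant, and \eqref{X} integrates to
\be\label{XZ}
X_k=-i\Big(Y_k-\frac{\tr Y_k}{N}\,\I\Big),\qquad Y_k=Z_k+Z_{k+1}.
\ee
Any one of the $X_k$ may be given an arbitrary integration constant in this way. The others are then fixed by the relation
\be\label{rec}
X_k-X_{k-1}=-i(P_k+P_{k-1})+\frac{2i}{N}\I ,
\ee
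which is the one used in \cite{GG2}. In the isotropic case $Z_0=C$ is a constant matrix and $Z_N=C+\I$. The surfaces are canonical exactly when $C$ is scalar.

We begin with the linear relation in \eqref{known}.

\begin{thm}\label{lin}
Let $P$ be non-isotropic, and let $a_0,\dots,a_{N-1}$ be constants, not all zero. Then $\sum_{j=0}^{N-1}a_jX_{k+j}$ is constant if and only if $N$ is even, $P_{j+N}=P_j$ for all $j$, and $a_j=(-1)^ja_0$.
\end{thm}

\begin{proof}
We first show that any $N$ consecutive vectors $f_j$ are generically independent. Let $r$ be the least number for which some $f_j,\dots,f_{j+r}$ are dependent on an open set. On a smaller open set, the first $r$ and the last $r$ of these vectors are bases of the same space. By \eqref{seq}, the first basis shows that this space is preserved by $\p$, and the second that it is preserved by $\bp$. The space is therefore constant, and fullness gives $r=N$.

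We may take $k=0$. By \eqref{A}, the combination is constant if and only if
\be\label{bA}
\sum_{j=0}^{N}b_jA_{j-1}=0,\qquad b_j=a_j+a_{j-1},\qquad a_{-1}=a_N=0 .
\ee
Write $f_N=\sum_{j=0}^{N-1}\alpha_jf_j$ and $h_j=f_j^\dagger/|f_j|^2$. The coefficient of $f_j$ in \eqref{bA} is $b_jh_{j-1}+b_N\alpha_jh_{N-1}$. For $1\le j\le N-1$ the two row vectors are independent, so $b_j=0$ and $b_N\alpha_j=0$. The first condition gives $a_j=(-1)^ja_0$, whence $b_N\ne0$. The second then gives $P_N=P_0$, so the sequence has period $N$. Equation \eqref{bA} now reads $a_0[1+(-1)^{N-1}]A_{-1}=0$, which holds exactly for even $N$. The converse follows from the same computation.
\end{proof}

Thus for odd $N$ the linear dependence characterizes isotropy. For even $N$ the exceptional case does occur, for example for the Clifford solution with components $\exp(\omega^j\xi-\bar\omega^j\bar\xi)$, where $\omega=e^{2\pi i/N}$.

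We turn to the minimal polynomials. Let $D_k(t)=\det(t\I-Z_k)$.

\begin{lem}\label{hir}
If $k-1,k\in\J$, then
\be\label{bil}
D_k\,\p\bp D_k-\p D_k\,\bp D_k=\gamma_{k-1}\left(D_{k+1}D_{k-1}-D_k^2\right).
\ee
\end{lem}

\begin{proof}
Put $R=(t\I-Z_k)^{-1}$, $a=\tr(RP_k)$ and $b=\tr(RP_{k-1})$. Since the projectors have rank one, $D_{k+1}=(1-a)D_k$ and $D_{k-1}=(1+b)D_k$. We have $\p\ln D_k=-\tr(RA_{k-1})$, and so, by \eqref{A} and \eqref{Z},
\[
\p\bp\ln D_k=-\tr(RA_{k-1}^\dagger RA_{k-1})-\tr(R\,\bp A_{k-1})=-\gamma_{k-1}(ab+a-b).
\]
The last expression is $\gamma_{k-1}[(1-a)(1+b)-1]$.
\end{proof}

Potentials like \eqref{Z}, and determinants obeying \eqref{bil}, are familiar from the binary Darboux transformation of the Toda lattice \cite{NW,LN}. For $N=2$ the traceless parts of the $Z_k$ give the constant mean curvature surfaces of the Sym--Bobenko formula \cite{Bo}; see \cite{EQ} for its extension to K\"ahler symmetric spaces. Here we use \eqref{bil} as a constraint on the spectrum.

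Put $W_k=\frac12Y_k=Z_k+\frac12P_k$. By \eqref{XZ}, the matrices $X_k$ and $W_k$ have the same eigenspaces. We need three elementary facts.
\begin{itemize}
\item[(A)] If $E_\mu$ are the eigenprojectors of $Z_k$, then $D_{k+1}/D_k=1-\sum_\mu\tr(E_\mu P_k)/(t-\mu)$. So, on passing from $Z_k$ to $Z_{k+1}$, the multiplicity of $\mu$ drops by exactly one if $E_\mu f_k\ne0$, and does not drop otherwise. The same holds in the opposite direction.
\item[(B)] Let $\varphi\perp f_k$ be an eigenvector of one of $Z_k,W_k,Z_{k+1}$. Then it is an eigenvector of all three, with the same eigenvalue, and $(\bp Z_k)\varphi=(\p Z_{k+1})\varphi=0$.
\item[(C)] $\det(t\I-W_k)=\frac12(D_k+D_{k+1})$.
\end{itemize}
For a constant $\mu$, let $n_k(\mu)$ be the largest $n$ such that $(t-\mu)^n$ divides $D_k$ at every point of $\Omega$. By analyticity, it is the generic multiplicity of $\mu$ in $Z_k$. We write $x_+=\max(x,0)$.

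\begin{lem}\label{mult}
If $n_k(\mu)=n_{k+1}(\mu)$, then both numbers vanish. In the non-isotropic case $n_k(\mu)=0$ for all $k$ and $\mu$. In the isotropic case
\be\label{nk}
n_k=(n_0-k)_++(n_N-N+k)_+,\qquad 0\le k\le N .
\ee
\end{lem}

\begin{proof}
Suppose that $n_k=n_{k+1}>0$, and work on a disc where both multiplicities are attained. By (A) and (B), the matrices $Z_k$ and $Z_{k+1}$ have the same $\mu$-eigenspace $E$, and $E\perp f_k$. Let $\varphi$ be a smooth section of $E$. Apply $\bp$ to $(Z_k-\mu)\varphi=0$ and $\p$ to $(Z_{k+1}-\mu)\varphi=0$. By (B), both $\bp\varphi$ and $\p\varphi$ lie in $E$. Hence $E$ is a nonzero constant subspace orthogonal to $f_k$, contrary to fullness.

Next, the left side of \eqref{bil} is divisible by $(t-\mu)^{2n_k}$. Real-analytic functions on $\Omega$ form an integral domain and $\gamma_{k-1}\not\equiv0$, so
\be
n_{k+1}+n_{k-1}\ge2n_k\qquad(k-1,k\in\J).
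\ee
If $\J=\mathbb{Z}$, the sequence $n_k$ is convex and bounded, hence constant, hence zero.

In the isotropic case the increments of $n_k$ are nondecreasing and lie in $\{-1,0,1\}$, and a zero increment occurs only at the level $0$. Therefore $n_k=\max(n_0-k,\,0,\,n_N-N+k)$. The $\mu$-eigenspaces of $C$ and $C+\I$ meet trivially, so $n_0+n_N\le N$. At most one of the two outer entries is then positive, which gives \eqref{nk}.
\end{proof}

\begin{thm}\label{deg}
Let $k\in\J$ and let the integration constant be arbitrary.
\begin{itemize}
\item[(a)] If $P$ is non-isotropic, then generically $X_k$ has $N$ distinct eigenvalues, and none of its eigenvectors is orthogonal to $f_k$. In particular, its minimal polynomial generically has degree $N$.
\item[(b)] If $P$ is isotropic and the eigenvalues of $C$ have multiplicities $m_1,m_2,\dots$, then the minimal polynomial of $X_k$ generically has degree
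\be\label{degree}
N-\sum_j\big[(m_j-k-2)_++(m_j-N+k-1)_+\big].
\ee
\end{itemize}
\end{thm}

\begin{proof}
We work on the set where $D_kD_{k+1}$ has the largest number of distinct roots. It is open and dense, being the complement of the zero set of an analytic subdiscriminant. On it the eigenvalues of $Z_k$ and $Z_{k+1}$ have locally constant multiplicities, and they and their eigenprojectors are analytic.

Let $\mu(\xi,\bar\xi)$ be a common eigenvalue. By (A), either its eigenspace for $Z_k$ is orthogonal to $f_k$, or it has dimension at least two. In both cases it contains a unit vector $\varphi\perp f_k$. First-order perturbation theory and (B) give
\[
\bp\mu=\varphi^\dagger(\bp Z_k)\varphi=0,\qquad \p\mu=\varphi^\dagger(\p Z_{k+1})\varphi=0 .
\]
So $\mu$ is locally constant. By analyticity, the greatest common divisor of $D_k$ and $D_{k+1}$ is the constant polynomial
\be\label{g}
g_k(t)=\prod_\mu(t-\mu)^{\nu(\mu)},\qquad \nu=\min(n_k,n_{k+1}).
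\ee
By (B), an eigenvector of $W_k$ orthogonal to $f_k$ belongs to a root of $g_k$. In particular, every multiple eigenvalue of $W_k$ is a root of $g_k$. In the non-isotropic case $g_k=1$ by Lemma \ref{mult}, and (a) follows.

In the isotropic case $n_k\neq n_{k+1}$ at each root $\mu$ of $g_k$. By (C), the multiplicity of $\mu$ in $W_k$ is then exactly $\nu(\mu)$. As $W_k$ is diagonalizable, the required degree is $N-\sum_\mu(\nu(\mu)-1)_+$. Formula \eqref{nk} and $n_0+n_N\le N$ give
\[
\nu=(n_0-k-1)_++(n_N-N+k)_+ ,
\]
with at most one nonzero term. Summing over the eigenvalues of $C$ and of $C+\I$, we obtain \eqref{degree}.
\end{proof}

For scalar $C$, formula \eqref{degree} gives $3$ if $0<k<N-1$, and $2$ if $k=0$ or $k=N-1$. These are the degrees found in \cite{GG2}. We now prove the converse of that result.

\begin{thm}\label{conv}
For a full solution $P$ with immersion function $X$, the following are equivalent:
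\begin{itemize}
\item[(i)] $P$ is isotropic;
\item[(ii)] for some integration constant, $X$ satisfies a nontrivial polynomial equation with constant scalar coefficients;
\item[(iii)] for some integration constant, the largest and the smallest eigenvalues of $iX$ are constant on a nonempty open set.
\end{itemize}
If $N\ge4$, they are also equivalent to
\begin{itemize}
\item[(iv)] for some integration constant, $X$ has a multiple eigenvalue at every point of a nonempty open set.
\end{itemize}
Moreover, if the equation in (ii) has degree at most three, then $X$ is canonical.
\end{thm}

\begin{proof}
By \eqref{known}, (i) implies (ii), and it implies (iv) when $N\ge4$. Continuity of the eigenvalues shows that (ii) implies (iii). Theorem \ref{deg}(a) shows that (iv) implies (i). To deduce (i) from (iii), it suffices to prove the following claim: \emph{if $g_k=1$, then the two extreme eigenvalues of $Y_k$ are not both constant on an open set.}

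We work at generic points, where the spectrum of $Y_k$ is simple and $\gamma_{k-1}+\gamma_k>0$. Let $\mu$ be a constant eigenvalue with unit eigenvector $\varphi$. Put $p_j=\varphi^\dagger P_j\varphi$, so that $p_k>0$, and put $B=\p Y_k=A_k+A_{k-1}$. Let $G$ equal $(\mu-Y_k)^{-1}$ on $\varphi^\perp$ and zero on $\varphi$. The first- and second-order perturbation formulae \cite{Ka} read
\be\label{pert}
0=\p\mu=\varphi^\dagger B\varphi,\qquad 0=\p\bp\mu=\varphi^\dagger\big(\bp B+B^\dagger GB+BGB^\dagger\big)\varphi .
\ee
Since $|\varphi^\dagger A_j\varphi|^2=\gamma_jp_jp_{j+1}$, the first equation gives $\gamma_kp_{k+1}=\gamma_{k-1}p_{k-1}$. By \eqref{A}, we then have $\varphi^\dagger(\bp B)\varphi=(\gamma_{k-1}-\gamma_k)p_k$, and the second equation becomes
\be\label{sign}
(\gamma_k-\gamma_{k-1})\,p_k=(B\varphi)^\dagger G(B\varphi)+(B^\dagger\varphi)^\dagger G(B^\dagger\varphi).
\ee
The vectors $B\varphi$ and $B^\dagger\varphi$ are orthogonal to $\varphi$. They do not both vanish, because $|B\varphi|^2\ge\gamma_kp_k$ and $|B^\dagger\varphi|^2\ge\gamma_{k-1}p_k$. On $\varphi^\perp$ the matrix $G$ is positive definite if $\mu$ is the largest eigenvalue, and negative definite if it is the smallest. So \eqref{sign} gives $\gamma_k>\gamma_{k-1}$ in the first case and $\gamma_k<\gamma_{k-1}$ in the second. This proves the claim.

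Finally, let $X=X_k$ satisfy an equation of degree at most three with constant coefficients. Then $P$ is isotropic and, by the claim, $g_k$ has a root $\mu$. The polynomials $q=D_k/g_k$ and $q'=D_{k+1}/g_k$ are monic of a common degree $s$. By the proof of Theorem \ref{deg}, the $s$ roots of $q+q'$ are simple eigenvalues of $W_k$ different from $\mu$. Hence $s\le2$. The sum $q+q'$ is constant on $\Omega$ by (C), and one of $q(\mu),q'(\mu)$ vanishes identically, so both values are constant. The coefficients of $t^{s-1}$ are constant too, as the traces are. Thus $D_k$ and $D_{k+1}$ are constant on $\Omega$.

Choose $l\in\{k,k+1\}$ with $0<l<N$. Then $\sum_\mu n_l(\mu)=N$, which by \eqref{nk} means
\[
\sum_j\big[(m_j-l)_++(m_j-N+l)_+\big]=\sum_jm_j .
\]
The $j$-th bracket is smaller than $m_j$ unless $m_j=N$. Hence $C$ is scalar.
\end{proof}

A single constant eigenvalue does not in general force isotropy. For a real solution $P=nn^{T}$ of the $O(N)$ model one can take $X\in\mathfrak{so}(N)$, and for odd $N$ this matrix always has the eigenvalue $0$. The Gauss map of an unduloid is a full non-isotropic example with $N=3$.

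Theorem \ref{deg} also gives a converse to the equation $[\p\bp X_k,X_k]=0$, proved for the canonical surfaces in \cite{GGP}: \emph{for $N\ge3$ this equation forces isotropy}. Indeed, $f_k$ is an eigenvector of
\[
\p\bp Y_k=\gamma_k(P_{k+1}-P_k)+\gamma_{k-1}(P_k-P_{k-1}),
\]
with eigenvalue $\gamma_{k-1}-\gamma_k$. In the non-isotropic case $f_k$ is generically a cyclic vector of $Y_k$. If the two matrices commute, then $\p\bp Y_k=(\gamma_{k-1}-\gamma_k)\I$. Taking the trace gives $\gamma_{k-1}=\gamma_k$, and then $P_{k+1}=P_{k-1}$. This contradicts the independence of three consecutive vectors $f_j$.

We now consider the lengths of the position vectors and the angles between them. A solution is \emph{conformal} if $\tr(\p P\,\p P)=0$; isotropic solutions have this property. The topological charge density of $P_k$ is proportional to $\gamma_k-\gamma_{k-1}$, and it vanishes for all real solutions.

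\begin{thm}\label{ang}
\leavevmode
\begin{itemize}
\item[(a)] If all the position vectors $X_k$, $k\in\J$, have constant lengths, then $P$ is isotropic and the surfaces are canonical.
\item[(b)] The same conclusion holds if $N\ge3$, $P$ is conformal, and all the angles between the $X_k$ are constant.
\item[(c)] A solution with vanishing topological charge density is isotropic if and only if its own surface lies on a round sphere in $\su{N}$.
\end{itemize}
\end{thm}

\begin{proof}
Put $u_k=\tr Z_k^2$. Equations \eqref{A}--\eqref{XZ} and the Cauchy--Schwarz inequality give
\begin{gather}
(X_k,X_k)=u_k+u_{k+1}+\mathrm{const},\qquad u_k\ge(\tr Z_0+k)^2/N,\label{growth}\\
\p\bp u_k=2\gamma_{k-1}\big[1+\tr\big(Z_k(P_k-P_{k-1})\big)\big]=\gamma_{k-1}(u_{k+1}-2u_k+u_{k-1}).\label{lt}
\end{gather}

(a) Let $P$ be isotropic. Then $u_0$ is constant, hence so is $u_1=u_0+2\,\tr(CP_0)+1$. Thus $f_0^\dagger(C-c\I)f_0=0$ for a constant $c$. Since $f_0$ is holomorphic and its derivatives span $\C^N$, differentiation gives $C=c\I$.

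Suppose now that $P$ is non-isotropic. With $v=u_0$ we have $u_k=(-1)^kv+\mathrm{const}$. Hence there are constants $\beta_k$ such that
\be\label{beta}
u_{k+1}-2u_k+u_{k-1}=(-1)^k(\beta_k-4v),\qquad w:=\p\bp v=\gamma_{k-1}(\beta_k-4v).
\ee
The $\beta_k$ are not all equal, since otherwise $u_k=O(|k|)$ at each point, contrary to \eqref{growth}. In particular $w\not\equiv0$, so $v$ is not constant on any open set. We can therefore choose a point at which $w\neq0$ and $4v$ is not the limit of $\beta_k$, either for $k\to+\infty$ or for $k\to-\infty$.

Near this point $\gamma_k=w/(\beta_{k+1}-4v)$. Substituting into \eqref{toda}, we find
\be
\gamma_{k+1}-2\gamma_k+\gamma_{k-1}=F(\gamma_k),\qquad F(x)=\p\bp\ln|w|+4x+\frac{16|\p v|^2}{w^2}\,x^2 .
\ee
At the chosen point $F$ is independent of $k$ and increasing for $x>0$. Suppose that $F(\gamma_k)>0$ for some $k$. Then one neighbour of $\gamma_k$ is larger than $\gamma_k$, and by induction the sequence is increasing and convex in that direction. It tends to infinity there, so $\beta_k\to4v$, which was excluded. Hence $F(\gamma_k)\le0$ for all $k$. The sequence $\gamma_k$ is then positive and concave on $\mathbb{Z}$, hence constant. This makes all the $\beta_k$ equal, a contradiction.

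(b) In the non-isotropic case we number the sequence so that $P=P_1$. Since $\tr(\p P_1\p P_1)=-2f_0^\dagger f_2/|f_0|^2$, the projectors $P_0,P_1,P_2$ are mutually orthogonal in either case. Let $\ell_k$ be the length of $X_k$, and let $\theta_{jk}$ be the angle between $X_j$ and $X_k$. By \eqref{rec},
\be\label{cos}
\ell_j^2+\ell_k^2-2\ell_j\ell_k\cos\theta_{jk}=\mathrm{const}
\ee
for all pairs of consecutive indices, and also for $(j,k)=(0,2)$. If $\ell_0$ is constant, then so are all the $\ell_k$, and (a) applies.

Otherwise the three equations \eqref{cos} for $\ell_0,\ell_1,\ell_2$ have infinitely many solutions. Their complex solution set then contains a curve, and so has a point $(\rho_0:\rho_1:\rho_2)$ at infinity. There $\rho_k=e^{\pm i\theta_{jk}}\rho_j$, whence $\cos\theta_{02}=\cos(\theta_{01}\pm\theta_{12})$. This says that the Gram determinant of $X_0,X_1,X_2$ vanishes. For $N\ge3$ the differences $X_1-X_0$ and $X_2-X_1$ are linearly independent by \eqref{rec}. So $X_0$ is a combination of them, and $f_0$ is an eigenvector of $X_0$. In the non-isotropic case this contradicts Theorem \ref{deg}(a). In the isotropic case $f_0$ is an eigenvector of $C$, and fullness makes $C$ scalar.

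(c) Canonical surfaces lie on spheres. Conversely, suppose that $P=P_0$ is non-isotropic, that $\gamma_{-1}=\gamma_0$, and that $X_0$ lies on a sphere. We choose the integration constant so that the centre is the origin. Induction in \eqref{toda} gives $\gamma_{-k}=\gamma_{k-1}$ for all $k$. Consequently $\tilde u_k=u_k+u_{1-k}$ also satisfies $\p\bp\tilde u_k=\gamma_{k-1}(\tilde u_{k+1}-2\tilde u_k+\tilde u_{k-1})$. By \eqref{growth}, $\tilde u_0=\tilde u_1$ is a constant. By induction, all the $\tilde u_k$ equal that constant, which contradicts the inequality in \eqref{growth}.
\end{proof}

\section{Projectors and the spectral problem}

The results on minimal polynomials have counterparts for the linear spectral problem \cite{MikZ}
\be\label{lsp}
\p\Phi_k=\frac{2}{1+\lambda}[\p P_k,P_k]\Phi_k,\qquad \bp\Phi_k=\frac{2}{1-\lambda}[\bp P_k,P_k]\Phi_k .
\ee
Fix a purely imaginary $\lambda\ne0$ and let $\Phi_k$ be any unitary solution. Put $\eta=(\lambda+1)/(\lambda-1)$ and $\zeta=\eta^2$, so that $|\eta|=1$ and $\zeta\neq1$. For a projector $Q$ we write $\eta^{Q}=\I+(\eta-1)Q$. By \eqref{A}, the first equation in \eqref{lsp} is $\p\Phi_k=(1-\eta^{-1})(A_k+A_{k-1})\Phi_k$.

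Define $\Psi_k=\eta^{-P_k}\Phi_k$ and $\Psi_{k+1}=\eta^{P_k}\Phi_k$. We have
\[
(\p\eta^{\pm P_k})\,\eta^{\mp P_k}=(\eta^{\pm1}-1)(\eta^{\mp1}A_k-A_{k-1}),
\]
\[
\eta^{\pm P_k}(A_k+A_{k-1})\,\eta^{\mp P_k}=\eta^{\mp1}A_k+\eta^{\pm1}A_{k-1}.
\]
Together with unitarity, these identities show that for $j=k$ and $j=k+1$
\be\label{Psi}
\p\Psi_j=(1-\zeta^{-1})A_{j-1}\Psi_j,\qquad \bp\Psi_j=(\zeta-1)A_{j-1}^\dagger\Psi_j .
\ee
The computation is reversible, so the rule $\Psi_{j+1}=\zeta^{P_j}\Psi_j$ extends \eqref{Psi} along the whole sequence. In the isotropic case $\Psi_0=C$ is a constant unitary matrix and $\Psi_N=\zeta C$. The choice $C=\I$ gives the wave functions of \cite{DHZ,GG2}, which satisfy $(\Phi_k-\I)(\Phi_k-\eta\I)(\Phi_k-\zeta\I)=0$.

\begin{thm}\label{wave}
Theorem \ref{deg} holds with $X_k$ replaced by $\Phi_k$ and with $C=\Psi_0$. In particular, let $N\ge4$. If for a single value of $\lambda$ the wave function satisfies a monic cubic equation, even one with variable scalar coefficients, then $P$ is isotropic.
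\end{thm}

\begin{proof}
Put $D_j=\det(t\I-\Psi_j)$ and $K=\Psi_k(t\I-\Psi_k)^{-1}$, and let $a=\tr(KP_k)$ and $b=\tr(KP_{k-1})$. The rank-one determinant formula gives
\be\label{Dw}
\frac{D_{k+1}}{D_k}=1-(\zeta-1)a,\qquad \frac{D_{k-1}}{D_k}=1+(1-\zeta^{-1})b,\qquad \det(t\I-\Phi_k)=\frac{\eta D_k+D_{k+1}}{1+\eta}.
\ee
From \eqref{Psi} we get $\p\ln D_k=-(1-\zeta^{-1})\tr(A_{k-1}K)$ and $\bp K=(\zeta-1)(\I+K)A_{k-1}^\dagger K$. Therefore
\[
\p\bp\ln D_k=-\gamma_{k-1}(1-\zeta^{-1})\big[a-b+(\zeta-1)(1+b)a\big]=\gamma_{k-1}\Big(\frac{D_{k+1}D_{k-1}}{D_k^2}-1\Big),
\]
which is \eqref{bil} again.

Now replace $Z_j$ by $\Psi_j$ and $W_k$ by $\Phi_k$ in (A)--(C). By \eqref{Dw}, fact (A) holds with each residue multiplied by the nonzero number $(\zeta-1)\mu$, and (C) holds with the nonzero weights $\eta/(1+\eta)$ and $1/(1+\eta)$. Fact (B) holds because $\eta^{\pm P_k}$ fixes every $\varphi\perp f_k$, while $A_{k-1}^\dagger\varphi=A_k\varphi=0$. In the isotropic case $n_0+n_N\le N$, since $\zeta\ne1$. Apart from fullness and analyticity, the proofs of Lemma \ref{mult} and Theorem \ref{deg} used only these facts, identity \eqref{bil} and the normality of the matrices. They therefore apply unchanged.
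\end{proof}

Condition (ii) of Theorem \ref{conv} carries over to wave functions normalized at $\lambda=\infty$. Write $\eta=e^{i\theta}$, and let $\Phi_k$ be analytic in $\theta$ near $0$, with $\Phi_k=\I$ at $\theta=0$. Then $\Phi_k=\I+i\theta Y_k+O(\theta^2)$, where $Y_k$ has the form \eqref{XZ}. If $\Phi_k$ has constant spectrum for a sequence of values $\theta\to0$, then so does $Y_k$, and $P$ is isotropic.

Constant spectrum at one value of $\lambda$ is not enough. For $N=2$ and $\xi=x+iy$, take the non-isotropic solution $f=(\cos x,\sin x)^T$. Then $[\p P,P]=[\bp P,P]=\frac12\varepsilon$, where $\varepsilon$ is the rotation through $\pi/2$. The matrix
\[
\Phi=\exp\Big[\Big(\frac{\xi}{1+\lambda}+\frac{\bar\xi}{1-\lambda}\Big)\varepsilon\Big]\,\mathrm{diag}(i,-i)
\]
solves \eqref{lsp} and satisfies $\Phi^2=-\I$.

\section{Concluding remarks}

The potentials \eqref{Z} allow the algebraic study begun in \cite{GG2} to be carried out for all full solutions of the $\cpn$ models. The outcome is as follows.
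\begin{itemize}
\item For a non-isotropic solution, $N$ consecutive surfaces are linearly independent modulo constants, unless $N$ is even and the sequence has period $N$.
\item The minimal polynomials of the immersion functions and of the wave functions generically have degree $N$ for non-isotropic solutions, and degree \eqref{degree} for isotropic ones.
\item A polynomial equation with constant coefficients for the immersion function forces isotropy. A cubic one holds only for the canonical surfaces.
\item The canonical surfaces are the only ones whose position vectors all have constant lengths. Among conformal solutions with $N\ge3$, they are also the only ones with constant angles.
\end{itemize}
Three questions are not settled here. We do not know whether Theorem \ref{ang}(b) needs conformality, or whether Theorem \ref{ang}(c) needs the hypothesis on the charge density. Nor do we know whether a non-canonical translate of an isotropic surface can satisfy an equation of degree greater than three with constant coefficients. Since \eqref{bil} depends on the projectors having rank one, the Grassmannian models will need a different argument.

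\end{document}
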